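# A short proof of the correspondence between conjugacy classes and two-sided cells

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix a connected reductive group $G'$ over an algebraically closed field of characteristic zero. In [L6], Lusztig enlarges the affine Hecke algebra of the dual group to an algebra $H$. He proves that the two-sided cells of $H$ parametrize the conjugacy classes of $G'$ whose semisimple part has finite order, and that the $a$-function gives the dimensions of the Springer fibres. He also proves a companion statement for the finite Weyl group. This note gives a shorter proof of both statements (Theorem 2.5). The proof makes no use of the finite order condition.

As in [L6], the theorem is reduced to the unipotent case, treated in [L3], and the same facts about that case are used; they are stated in 2.1. No result of [L6] is assumed. The idea of describing $H$ by a groupoid and the Hecke algebras of certain reflection subgroups $W_\lambda$ is Lusztig's ([L5, §34], [L6, 1.6]). See [JP], [C] for type $A$, and [LY], [S] for categorical versions. The savings come from three changes.

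1. In [L6] the Hecke algebras of the $W_\lambda$ are constructed inside $H$. Their generators are long words in the generators of $H$, which forces a series of computations with reduced expressions. We construct the isomorphism in the opposite direction. It is then enough to know how one generator of $H$ multiplies a basis element (1.5(b)), and the standard basis of $H$ is obtained at the same time.
2. The two-sided cells are read off directly from the ideals (1.7), without passing through left and right cells.
3. In [L6, 2.1–2.4] two groups are shown to have the same orbits on the cells of $W_\lambda$, by an analysis of automorphisms of affine Coxeter diagrams that includes case-by-case checks. We replace this by one factorization (2.3). Its closest antecedent is [BFO, 4.1]. There the stabilizer of $\lambda$ is written as a semidirect product of an extended affine Weyl group and a finite group, in order to match its cells with the unipotent classes of the centralizer of $\lambda$.

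**0.2.** *Notation.* Put $\mathcal A=\mathbf Z[v,v^{-1}]$. In an algebra with a given basis, a *based ideal* is a two-sided ideal spanned by part of the basis. Two indices lie in the same *two-sided cell* if the corresponding basis elements lie in the same based ideals.

Suppose that an $\mathcal A$-algebra has a basis $(c_i)$ with $c_ic_j=\sum_k h_{i,j,k}c_k$. Let $a(k)$ be the least $n\ge0$ such that $v^nh_{i,j,k}\in\mathbf Z[v]$ for all $i,j$. If every $a(k)$ is finite, the *asymptotic ring* is the free abelian group on symbols $t_i$ with product $t_it_j=\sum_k\gamma_{i,j,k}t_k$, where $\gamma_{i,j,k}$ is the coefficient of $v^{-a(k)}$ in $h_{i,j,k}$.

## 1. Two-sided cells

**1.1.** Choose a maximal torus $T'$ and a Borel subgroup $B'\supset T'$ of $G'$. Let $X$ be the character group of $T'$, let $\Phi^+\subset\Phi\subset X$ be the positive roots and the roots, and let $W_0$ be the Weyl group. Two cases are treated together:
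$$R=\Phi\times\{0\}\quad\text{(case A)},\qquad R=\Phi\times\mathbf Z\quad\text{(case B)}.$$
We regard $\chi=(\alpha,m)\in R$ as the function $x\mapsto\langle x,\alpha^\vee\rangle+m$ on $\mathbf R\otimes X$, and put $s_\chi(x)=x-\chi(x)\alpha$. Let $R^+$ consist of the $(\alpha,m)$ such that $m>0$, or $m=0$ and $\alpha\in\Phi^+$. Its complement is $R^-=-R^+$.

Let $W$ be the group generated by the $s_\chi$. It is $W_0$ in case A and $\mathbf Z\Phi\rtimes W_0$ in case B. We write $\bar w\in W_0$ for the linear part of $w\in W$, and let $w$ act on $T'$ through $\bar w$. The group $W$ permutes the functions in $R$. An element $w\in W_0$ sends $(\alpha,m)$ to $(w\alpha,m)$, and a translation changes only $m$.

The *chambers* are the connected components of the set on which no $\chi\in R$ vanishes. One of them is $C=\{x;\ \chi(x)>0\text{ for all }\chi\in R^+\}$. The following is standard [B, Ch. V, §3; Ch. VI, §§1, 2].

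(a) *$W$ acts simply transitively on the chambers. It is a Coxeter group with length function $|w|=\#\{\chi\in R^+;\ w\chi\in R^-\}$. Each simple reflection $s$ equals $s_{\chi_s}$, where $\chi_s$ is the unique element of $R^+$ that $s$ sends to $R^-$. Moreover, $|sw|<|w|$ if and only if $w^{-1}\chi_s\in R^-$.*

Let $S$ be the set of simple reflections.

These are the objects of [L6] in other coordinates. There $(\alpha,m)$ is written $\alpha+m\delta_\alpha c$, where $2\delta_\alpha=(\alpha,\alpha)$ for a suitable invariant form. It acts on the span of the coroots by $x\mapsto x-(\langle\alpha,x\rangle+m\delta_\alpha)\alpha^\vee$. The linear map $\delta_\alpha\alpha^\vee\mapsto\alpha$ given by the form turns this reflection into $s_{(\alpha,m)}$. The set $\bar V'_0$ of [L6] is the set $T'_f$ of elements of finite order in $T'$, once $\mathbf Q/\mathbf Z$ is identified with the roots of unity.

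**1.2.** For $\lambda\in T'$ let $M_\lambda$ be the identity component of the centralizer of $\lambda$ in $G'$. This is a reductive group with root system $\Phi_\lambda=\{\alpha\in\Phi;\ \alpha(\lambda)=1\}$. Applying 1.1 to $(M_\lambda,\,B'\cap M_\lambda,\,T')$ gives the sets
$$R_\lambda=\{(\alpha,m)\in R;\ \alpha\in\Phi_\lambda\},\qquad R^\pm_\lambda=R_\lambda\cap R^\pm,$$
a chamber $C_\lambda\supset C$, and a Coxeter group $W_\lambda\subset W$ with simple reflections $S_\lambda$. The group $W_\lambda$ fixes $\lambda$. For $w\in W$ we have $wR_\lambda=R_{w\lambda}$ and $wW_\lambda w^{-1}=W_{w\lambda}$. Put
$$\Gamma_\lambda=\{z\in W;\ zR^+_\lambda\subset R^+\}=\{z\in W;\ zR_\lambda^+=R^+_{z\lambda}\}.$$
We need three properties of these sets.

(a) *Every $w\in W$ has a unique factorization $w=zy$ with $z\in\Gamma_\lambda$ and $y\in W_\lambda$.*

(b) *If $z\in\Gamma_\lambda$ and $z'\in\Gamma_{z\lambda}$, then $z'z\in\Gamma_\lambda$ and $z^{-1}\in\Gamma_{z\lambda}$. Conjugation by $z$ is an isomorphism $(W_\lambda,S_\lambda)\to(W_{z\lambda},S_{z\lambda})$.*

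(c) *Let $s\in S$. If $s\notin W_\lambda$, then $s\in\Gamma_\lambda$. If $s\in W_\lambda$, then $\chi_s\in R_\lambda^+$ and $s\in S_\lambda$.*

An element $z$ lies in $\Gamma_\lambda$ exactly when $z^{-1}C\subset C_\lambda$. The set $w^{-1}C$ lies in a single chamber for $R_\lambda$, so there is a unique $y\in W_\lambda$ with $yw^{-1}C\subset C_\lambda$. This gives (a). Property (b) follows from the second description of $\Gamma_\lambda$ and the length formula in 1.1(a). For (c), if $\chi_s\in R_\lambda$, then $s$ is an element of $W_\lambda$ of length one. If $\chi_s\notin R_\lambda$, then $s\in\Gamma_\lambda$, and $s\notin W_\lambda$ by the uniqueness in (a).

**1.3.** Let $\mathfrak H_\lambda$ be the Hecke algebra of $(W_\lambda,S_\lambda)$ over $\mathcal A$. It has a basis $(\tau^\lambda_y)_{y\in W_\lambda}$, with $\tau_1^\lambda=1$. For $\sigma=s_\chi\in S_\lambda$ with $\chi\in R_\lambda^+$, we have
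$$\tau^\lambda_\sigma\tau^\lambda_y=\begin{cases}\tau^\lambda_{\sigma y}&\text{if }y^{-1}\chi\in R^+,\\ \tau^\lambda_{\sigma y}+(v-v^{-1})\tau^\lambda_y&\text{if }y^{-1}\chi\in R^-.\end{cases}\tag{a}$$
The bar involution sends $v$ to $v^{-1}$ and $\tau^\lambda_\sigma$ to its inverse. The Kazhdan–Lusztig element $c^\lambda_y$ is the unique bar-invariant element of $\tau^\lambda_y+\sum_xv^{-1}\mathbf Z[v^{-1}]\tau^\lambda_x$. Let $\operatorname{Cell}(W_\lambda)$ be the set of two-sided cells for the basis $(c^\lambda_y)$, and let $a_\lambda$ be its $a$-function. Since $W_\lambda$ is a Weyl group or an affine Weyl group, the following holds by [L2] (see also [L4, 18.2–18.4]).

(b) *The function $a_\lambda$ is finite, and the asymptotic ring $J_\lambda$ of $\mathfrak H_\lambda$ is associative with $1$. A set of basis elements $t^\lambda_y$ spans a two-sided ideal of $J_\lambda$ if and only if its index set is a union of cells in $\operatorname{Cell}(W_\lambda)$.*

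In particular, if $t^\lambda_x$ occurs in $t^\lambda_{y'}t^\lambda_y$, then $x,y',y$ lie in the same cell.

**1.4.** For the rest of this section, $\mathfrak o$ is a $W$-orbit in $T'$. It is finite, being a $W_0$-orbit.

Suppose that for each $\lambda\in\mathfrak o$ we have a unital algebra $K_\lambda$ with basis $(b^\lambda_y)_{y\in W_\lambda}$. Suppose also that for each $z\in\Gamma_\lambda$ the rule $b^\lambda_y\mapsto b^{z\lambda}_{zyz^{-1}}$ defines an algebra isomorphism $K_\lambda\to K_{z\lambda}$, written $b\mapsto z(b)$. By 1.2(b), this holds for $\mathfrak H_\lambda$ with either of its two bases (the isomorphisms are the same), and for $J_\lambda$.

The crossed product $K^\sharp$ is the direct sum of copies $\{[z,b];\ b\in K_\lambda\}$ of $K_\lambda$, one for each $\lambda\in\mathfrak o$ and $z\in\Gamma_\lambda$. For $b'\in K_\mu$ and $b\in K_\lambda$, put
$$[z',b'][z,b]=\begin{cases}[z'z,\ z^{-1}(b')\,b]&\text{if }\mu=z\lambda,\\0&\text{otherwise.}\end{cases}$$
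This product is associative: the two bracketings of $[z'',b''][z',b'][z,b]$ are both zero unless the indices match, and then both equal $[z''z'z,\ (z'z)^{-1}(b'')\,z^{-1}(b')\,b]$. The unit is $\sum_\lambda[1,1_{K_\lambda}]$. By 1.2(a), $K^\sharp$ has a basis indexed by $W\times\mathfrak o$:
$$b_{w,\lambda}=[z,b^\lambda_y]\qquad(w=zy,\ z\in\Gamma_\lambda,\ y\in W_\lambda).$$
In this way $\mathfrak H^\sharp$ acquires bases $(\tau_{w,\lambda})$ and $(c_{w,\lambda})$, and $J^\sharp$ acquires a basis $(t_{w,\lambda})$.

**1.5.** The $\mathcal A$-algebra $H_{\mathfrak o}$ has generators $T_w$ ($w\in W$) and $1_\lambda$ ($\lambda\in\mathfrak o$), with relations
$$1_\lambda1_\mu=\delta_{\lambda,\mu}1_\lambda,\qquad \sum_\lambda1_\lambda=T_1=1,\qquad T_w1_\lambda=1_{w\lambda}T_w,$$
$$T_wT_{w'}=T_{ww'}\quad\text{if }|ww'|=|w|+|w'|,$$
$$T_s^2=1+(v-v^{-1})\sum_{\lambda;\ s\in W_\lambda}T_s1_\lambda\qquad(s\in S).$$
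Our $T_w$ is the $\tilde T_w$ of [L6]. The main step is the following.

(a) *There is an algebra isomorphism $H_{\mathfrak o}\to\mathfrak H^\sharp$ sending $T_w1_\lambda$ to $\tau_{w,\lambda}$.*

In $\mathfrak H^\sharp$ put $e_\lambda=\tau_{1,\lambda}$ and $\theta_w=\sum_\lambda\tau_{w,\lambda}$. We first show that, for $s\in S$,
$$\theta_s\tau_{w,\lambda}=\begin{cases}\tau_{sw,\lambda}+(v-v^{-1})\tau_{w,\lambda}&\text{if }s\in W_{w\lambda}\text{ and }|sw|<|w|,\\ \tau_{sw,\lambda}&\text{otherwise.}\end{cases}\tag{b}$$
Write $w=zy$ as in 1.2(a), and let $\mu=w\lambda=z\lambda$. The left side of (b) is $\tau_{s,\mu}[z,\tau^\lambda_y]$. We use 1.2(c).

If $s\notin W_\mu$, then $s\in\Gamma_\mu$, and the product is $[s,\tau^\mu_1][z,\tau^\lambda_y]=[sz,\tau^\lambda_y]=\tau_{sw,\lambda}$.

If $s\in W_\mu$, then $s\in S_\mu$, and the product is $[1,\tau^\mu_s][z,\tau^\lambda_y]=[z,\tau^\lambda_\sigma\tau^\lambda_y]$. Here $\sigma=z^{-1}sz\in S_\lambda$ is the reflection in $\chi=z^{-1}\chi_s\in R^+_\lambda$. We have $z\sigma y=sw$. Also, $y^{-1}\chi=w^{-1}\chi_s$ lies in $R^-$ exactly when $|sw|<|w|$. So (b) follows from 1.3(a).

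Next we check that $\theta_w$ and $e_\lambda$ satisfy the relations of $H_{\mathfrak o}$. Those in the first line are immediate from 1.4, since $\theta_we_\lambda=\tau_{w,\lambda}=e_{w\lambda}\theta_w$. Summing (b) over $\lambda$ gives $\theta_s\theta_w=\theta_{sw}$ whenever $|sw|>|w|$, and the second line follows by induction on length. The quadratic relation is the sum of (b) over $\lambda$ for $w=s$, because $s\in W_{s\lambda}$ is equivalent to $s\in W_\lambda$. We obtain a homomorphism $H_{\mathfrak o}\to\mathfrak H^\sharp$ with $T_w1_\lambda\mapsto\tau_{w,\lambda}$.

The span of the $T_w1_\lambda$ contains $1$. It is stable under left multiplication by the $1_\mu$ and the $T_s$ (when $|sw|<|w|$, write $T_sT_w=T_s^2T_{sw}$). Hence it is all of $H_{\mathfrak o}$. Our homomorphism takes this spanning family to a basis with the same index set, so it is bijective, and (a) is proved.

From now on we identify $H_{\mathfrak o}$ with $\mathfrak H^\sharp$.

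**1.6.** The elements $c_{zy,\lambda}=[z,c^\lambda_y]=T_z\,[1,c^\lambda_y]$ form the canonical basis of $H_{\mathfrak o}$ as it is defined in [L6]. They also have an intrinsic description. The ring involution $[z,h]\mapsto[z,\bar h]$ fixes each $1_\lambda$ and sends $T_s$ to $T_s-(v-v^{-1})\sum_{\lambda;\,s\in W_\lambda}1_\lambda=T_s^{-1}$. By 1.3, applied in each summand, $c_{w,\lambda}$ is the unique element fixed by this involution in $T_w1_\lambda+\sum_{x,\mu} v^{-1}\mathbf Z[v^{-1}]T_x1_\mu$.

Let $a(w,\lambda)$ and $H^\infty_{\mathfrak o}$ be the $a$-function and the asymptotic ring for this basis.

(a) *For $z\in\Gamma_\lambda$ and $y\in W_\lambda$ we have $a(zy,\lambda)=a_\lambda(y)$. The ring $H^\infty_{\mathfrak o}$ is $J^\sharp$, with its basis $(t_{w,\lambda})$.*

Indeed, let $h^\lambda$ denote the structure constants of the basis $(c^\lambda_y)$. The product $c_{z'y',\mu}\,c_{zy,\lambda}$ is zero unless $\mu=z\lambda$, and then it equals
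$$\sum_{x\in W_\lambda}h^\lambda_{z^{-1}y'z,\,y,\,x}\ c_{z'zx,\lambda}.$$
Fix $z''\in\Gamma_\lambda$. Every nonzero coefficient of $c_{z''x,\lambda}$ in such a product has the form $h^\lambda_{x_1,x_2,x}$, and all of these occur (take $z=1$, $z'=z''$). This gives the first assertion. Taking the coefficient of $v^{-a_\lambda(x)}$ in each term of the sum gives the multiplication rule of $J^\sharp$, which is the second assertion.

**1.7.** Consider the pairs $(\lambda,\mathbf c)$ with $\lambda\in\mathfrak o$ and $\mathbf c\in\operatorname{Cell}(W_\lambda)$. By 1.2(b), the rule
$$(\lambda,\mathbf c)\approx(z\lambda,\,z\mathbf cz^{-1})\qquad(z\in\Gamma_\lambda)$$
is an equivalence relation. For $w=zy$ as in 1.2(a), let $\pi(w,\lambda)$ be the class of $(\lambda,\mathbf c)$, where $\mathbf c$ is the cell containing $y$.

(a) *The two-sided cells of $W\times\mathfrak o$ defined by $H^\infty_{\mathfrak o}$ are the fibres of $\pi$.*

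Suppose that $t_{z'zx,\lambda}$ occurs in $t_{z'y',z\lambda}\,t_{zy,\lambda}$. By 1.3(b), the elements $x$, $z^{-1}y'z$ and $y$ lie in one cell of $W_\lambda$, so $\pi$ takes the same value at the three indices. Thus each fibre of $\pi$ spans a based ideal.

Conversely, let $I$ be a based ideal and let $z\in\Gamma_\lambda$. Put $p=[z,1_{J_\lambda}]$ and $q=[z^{-1},1_{J_{z\lambda}}]$. For $y\in W_\lambda$ we have
$$p\,t_{y,\lambda}=t_{zy,\lambda},\qquad t_{zy,\lambda}\,q=t_{zyz^{-1},z\lambda},\qquad q\,t_{zyz^{-1},z\lambda}\,p=t_{y,\lambda}.$$
So $I$ contains all or none of $t_{y,\lambda}$, $t_{zy,\lambda}$, $t_{zyz^{-1},z\lambda}$. Moreover, $\{b\in J_\lambda;\ [1,b]\in I\}$ is a based ideal of $J_\lambda$. By 1.3(b), whether $t_{y,\lambda}\in I$ therefore depends only on the cell of $y$. Hence whether $t_{w,\lambda}\in I$ depends only on $\pi(w,\lambda)$, and (a) follows.

## 2. Conjugacy classes

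**2.1.** We now state what is used about the unipotent case. Let $M$ be a connected reductive group with a Borel subgroup $B_M$ and a maximal torus $T_M\subset B_M$. Let $W_M$ be the Coxeter group attached to this triple in 1.1. Let $\mathcal U(M)$ be the set of special unipotent classes of $M$ in case A, and the set of all unipotent classes in case B. For $g\in M$, let $\mathcal B^M_g$ be the variety of Borel subgroups of $M$ containing $g$.

(a) *There is a canonical bijection $\mathbf u_M:\operatorname{Cell}(W_M)\to\mathcal U(M)$; in particular, it is compatible with isomorphisms of triples $(M,B_M,T_M)$. If $y\in\mathbf c$ and $u\in\mathbf u_M(\mathbf c)$, then $a(y)=\dim\mathcal B^M_u$.*

(b) *In case B, let $\omega$ be an element of the extended affine Weyl group $X^*(T_M)\rtimes(N_M(T_M)/T_M)$ which normalizes the set of simple reflections of $W_M$. Then $\omega\mathbf c\,\omega^{-1}=\mathbf c$ for every $\mathbf c\in\operatorname{Cell}(W_M)$.*

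In case A, $\mathbf u_M(\mathbf c)$ is the class that the Springer correspondence attaches to the special representation belonging to $\mathbf c$; see [L1, 5.25, 13.1] and [L4, 20.6]. In case B, it is the unipotent parameter of the simple modules of the generic affine Hecke algebra belonging to $\mathbf c$. Here (a) is [L3, 4.8(b),(c)] and (b) is [L3, 4.9(b)]. These results pass from $\mathbf C$ to our ground field, since weighted Dynkin diagrams describe unipotent classes, their dimensions and their specialness independently of the field.

We write $\mathbf u_\lambda:\operatorname{Cell}(W_\lambda)\to\mathcal U(M_\lambda)$ for the bijection attached to $(M_\lambda,\,B'\cap M_\lambda,\,T')$.

**2.2.** Let $\Lambda$ be a $W_0$-stable subset of $T'$. In case B, let $\operatorname{Conj}_\Lambda$ be the set of conjugacy classes of elements of $G'$ whose semisimple part is conjugate to an element of $\Lambda$. In case A we require in addition that the unipotent part be special in the connected centralizer of the semisimple part.

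Let $P$ be the set of pairs $(\lambda,\mathcal O)$ with $\lambda\in\Lambda$ and $\mathcal O\in\mathcal U(M_\lambda)$. The normalizer $N$ of $T'$ acts on $P$ by conjugation, and $T'$ acts trivially. So $W_0$ acts on $P$, and $W$ acts through $W_0$. An element of $W$ whose linear part lies in the Weyl group of $M_\lambda$ fixes $(\lambda,\mathcal O)$, because that linear part has a representative in $M_\lambda$.

(a) *Sending $(\lambda,\mathcal O)$ to the conjugacy class of $\lambda u$, where $u\in\mathcal O$, gives a bijection $W\backslash P\to\operatorname{Conj}_\Lambda$.*

The map is clearly well defined. In characteristic zero, a unipotent element commuting with $\lambda$ lies in $M_\lambda$, so the Jordan decomposition gives surjectivity. For injectivity, suppose that $(\lambda,\mathcal O)$ and $(\mu,\mathcal O')$ have the same image. By uniqueness of the Jordan decomposition, some $g\in G'$ conjugates the first pair to the second. Both $gT'g^{-1}$ and $T'$ are maximal tori of $M_\mu$, so $mg\in N$ for some $m\in M_\mu$. The element $mg$ still conjugates the first pair to the second.

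**2.3.** The bijections $\mathbf u_\lambda$ are compatible with the sets $\Gamma_\lambda$ in the following sense.

(a) *For $z\in\Gamma_\lambda$ and $\mathbf c\in\operatorname{Cell}(W_\lambda)$ we have $z\cdot(\lambda,\mathbf u_\lambda(\mathbf c))=(z\lambda,\ \mathbf u_{z\lambda}(z\mathbf cz^{-1}))$.*

Suppose first that $z\in W_0$, as is always so in case A. Conjugation by a representative of $z$ in $N$ is an isomorphism
$$(M_\lambda,\,B'\cap M_\lambda,\,T')\to(M_{z\lambda},\,B'\cap M_{z\lambda},\,T').$$
It induces $y\mapsto zyz^{-1}$ on $W_\lambda$, so (a) follows from 2.1(a).

In general, apply the case A form of 1.2(a) to the linear part $\bar z$. This gives $\bar z=z_0y_0$, where $y_0$ lies in the Weyl group of $M_\lambda$ and $z_0\in W_0$ satisfies $z_0(\Phi_\lambda\cap\Phi^+)\subset\Phi^+$. Since $z_0(\alpha,m)=(z_0\alpha,m)$, we have $z_0\in\Gamma_\lambda$. Also $z_0\lambda=z\lambda$. Write
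$$z=z_0\,\omega.$$
Then $\omega$ has linear part $y_0$, so it lies in the extended affine Weyl group of $M_\lambda$ and fixes $(\lambda,\mathbf u_\lambda(\mathbf c))$. By 1.2(b), it lies in $\Gamma_\lambda$ and normalizes $S_\lambda$. Hence $\omega\mathbf c\,\omega^{-1}=\mathbf c$ by 2.1(b). Neither side of (a) changes when $z$ is replaced by $z_0$, and we are back in the first case.

**2.4.** We also need the usual comparison of Springer fibres.

(a) *If $u\in M_\lambda$ is unipotent, then $\dim\mathcal B^{G'}_{\lambda u}=\dim\mathcal B^{M_\lambda}_u$.*

A Borel subgroup containing $\lambda$ has a maximal torus containing $\lambda$. This torus lies in $M_\lambda$, so it is $M_\lambda$-conjugate to $T'$. Thus every $M_\lambda$-orbit in $\mathcal B^{G'}_\lambda$ contains one of the finitely many Borel subgroups $B\supset T'$. The stabilizer $B\cap M_\lambda$ is a Borel subgroup of $M_\lambda$, so each orbit is a copy of the flag variety of $M_\lambda$. Now $\mathcal B^{G'}_{\lambda u}$ is the fixed point set of $u$ in $\mathcal B^{G'}_\lambda$. It is therefore a finite nonempty union of copies of $\mathcal B^{M_\lambda}_u$, which gives (a).

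Put $H=\bigoplus_{\mathfrak o}H_{\mathfrak o}$ and $H^\infty=\bigoplus_{\mathfrak o}H^\infty_{\mathfrak o}$, where $\mathfrak o$ runs over the $W$-orbits in $\Lambda$. Let $\operatorname{Cell}(W\times\Lambda)$ be the set of two-sided cells defined by the basis $(t_{w,\lambda})$ of $H^\infty$. Products between different summands vanish, so the cells and the $a$-function are those of the individual summands.

For $(w,\lambda)\in W\times\Lambda$, write $w=zy$ as in 1.2(a), let $\mathbf c$ be the cell of $W_\lambda$ containing $y$, and take $u\in\mathbf u_\lambda(\mathbf c)$. Let $\kappa(w,\lambda)$ be the conjugacy class of $\lambda u$ in $G'$. It depends only on $(w,\lambda)$.

**Theorem 2.5.** *In each of the cases A and B:*

(a) *The map $\kappa$ induces a bijection $\operatorname{Cell}(W\times\Lambda)\to\operatorname{Conj}_\Lambda$.*

(b) *If the cell $\Delta$ corresponds to the class of $g$, then the $a$-function is constant on $\Delta$, with value $\dim\mathcal B^{G'}_g$.*

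By 1.7(a), the cells correspond to the $\approx$-classes of pairs $(\lambda,\mathbf c)$ with $\lambda\in\Lambda$. The map $(\lambda,\mathbf c)\mapsto(\lambda,\mathbf u_\lambda(\mathbf c))$ is a bijection from these pairs onto $P$. By 2.3(a), it takes the $\approx$-classes to the sets $\Gamma_\lambda\cdot(\lambda,\mathcal O)$. These sets are the $W$-orbits in $P$, because $W=\Gamma_\lambda W_\lambda$ and $W_\lambda$ fixes $(\lambda,\mathcal O)$. Part (a) now follows from 2.2(a).

For (b), use the notation in the definition of $\kappa$. By 1.6(a), 2.1(a) and 2.4(a),
$$a(w,\lambda)=a_\lambda(y)=\dim\mathcal B^{M_\lambda}_u=\dim\mathcal B^{G'}_{\lambda u}.\qquad\square$$

Taking $\Lambda=T'_f$ gives [L6, Theorem 2.6]. Taking $\Lambda=T'$ in case B gives a parametrization of all conjugacy classes of $G'$.
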